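# A short proof of consistency for arbitrary segmentation in high dimensional multiple change point regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbitrary segmentation, introduced by Kaul, Jandhyala and Fotopoulos, fits the Lasso once on each cell of a rough grid and then selects change points by $\ell_0$ regularization. Their main theorem says that it recovers the number of change points and locates them at a near optimal rate. We give a short proof. After one uniform deviation bound and the usual Lasso inequality, the minimizer is compared with two competitors: the true segmentation, and itself with one change point moved. The resulting bound is nonasymptotic, holds for each change point separately, and does not involve the ratio of the largest to the smallest jump. We assume three inequalities on the tuning parameters that the original proof needs but the original statement omits. Counterexamples show that the theorem is false if any one of them is dropped.

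**Keywords:** Multiple change points, High dimensional regression, Arbitrary segmentation, $\ell_1$ and $\ell_0$ regularization.

## 1 Introduction

The Lasso (Tibshirani, 1996) estimates a sparse regression vector from far fewer observations than predictors, and its error is well understood when all observations share that vector (Bickel et al., 2009). If the vector changes at unknown thresholds of an observed variable, the number and positions of those thresholds must be estimated as well. We study the model

$$y_i=\sum_{j=0}^{N}x_i^T\beta_j\,\mathbf 1[\tau^0_j<w_i\le\tau^0_{j+1}]+\varepsilon_i,\qquad i=1,\dots,n.\tag{1.1}$$

Here $x_i\in\mathbb R^p$ with $p\ge n\ge3$, and $-\infty=\tau_0^0<\tau^0_1<\dots<\tau^0_{N+1}=\infty$. The vectors $\beta_j$ have a common support of size at most $s$. The case $N=0$ of no change is allowed.

A single change point was treated by Lee et al. (2016) and Kaul et al. (2019b), and multiple change points by Leonardi and Bühlmann (2016). Kaul et al. (2019a), henceforth KJF, proposed *arbitrary segmentation*, which needs only one Lasso fit for each cell of an initial grid. Their main result, Theorem 3.2, states that for large $n$ its output satisfies

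$$\tilde N=N,\qquad \sum_{j=1}^N d(\tilde\tau_j,\tau_j^0)\le cN\rho^2\,\frac{s\log p}{n}\tag{1.2}$$

with probability at least $1-c_1(1\vee N)p^{-c_2}$. Here $d$ is distance on the probability scale of $w_i$, and $\rho$ is the ratio of the largest jump to the smallest.

The proof in KJF constructs a target vector that depends on the minimizer. It splits the excess loss into eight sums, for one representative ordering of the true and estimated change points, and then improves a preliminary rate through an infinite recursion.

None of these steps is needed. On any interval inside a true segment that is not very short, the excess loss of a vector is comparable to the length of the interval times the squared error of the vector. Given this, one comparison with the true segmentation rules out missed and spurious change points together. Moving a single estimated change point to its true position then gives the final rate. The bound obtained is $\max_jd(\tilde\tau_j,\tau^0_j)\le cs\log p/n$, with probability at least $1-1/p$, and it implies (1.2).

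The statement itself needs a correction. The tuning parameters prescribed by KJF can fall outside the range in which the method works, so their theorem as printed is false in some of the regimes it allows. We prove it for all tuning parameters in an explicit range, given in Condition E. This range contains the KJF choice whenever the inequalities needed by their own proof hold.

Section 2 describes the estimator, the assumptions and the related work. Section 3 states the results, and Section 4 gives the counterexamples. The proofs are in Appendices A and B. Appendix C lists the three textbook facts that we cite.

***Notations***: Let $\Phi$ be the cdf of $w_i$ and $d(a,b)=|\Phi(a)-\Phi(b)|$. As in KJF, thresholds at distance zero are identified. Write $\delta_S$ for the restriction of a vector $\delta$ to the coordinates in $S$, and $e_1,e_2,\dots$ for the coordinate vectors. Put

$$\eta=\frac{s\log p}{n},\qquad \|v\|_*=\|v\|_2+\frac{\|v\|_1}{\sqrt s}.$$

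The letters $c,c',c_1,c_2$ denote positive constants. The constants $C$ and $C_0$ depend only on those in Condition D, and $C$ may change from line to line. The constant $K$ is chosen last, large in terms of them.

## 2 Methodology and Related Work

### 2.1 The estimator

Fix a grid $-\infty=\check\tau_0<\check\tau_1<\dots<\check\tau_{\check N+1}=\infty$, with *cells* $J_m=(\check\tau_m,\check\tau_{m+1}]$ for $m=0,\dots,\check N$. A *candidate* is a vector $\tau$ with $-\infty=\tau_0\le\tau_1\le\dots\le\tau_{\check N}<\tau_{\check N+1}=\infty$. Its number of change points is
$$\nu(\tau)=\#\{1\le m\le\check N:\ d(\tau_{m-1},\tau_m)>0\}.$$

---

**Algorithm 1** (KJF)

**Step 0.** For each $m=0,\dots,\check N$, let $\hat\alpha_m$ minimize
$$\frac1n\sum_{w_i\in J_m}(y_i-x_i^T\alpha)^2+\lambda_0\|\alpha\|_1 .$$

**Step 1.** Let $\hat\tau$ minimize, over all candidates,
$$\frac1n\sum_{m=0}^{\check N}\ \sum_{\tau_m<w_i\le\tau_{m+1}}(y_i-x_i^T\hat\alpha_m)^2+\mu\,\nu(\tau).$$
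Return $\tilde N=\nu(\hat\tau)$ and the distinct finite entries $\tilde\tau_1<\dots<\tilde\tau_{\tilde N}$ of $\hat\tau$.

---

Our results hold for any choice of minimizers.

### 2.2 Assumptions

Let $\xi_{\min}$ and $\xi_{\max}$ be the smallest and largest of the jumps $\|\beta_j-\beta_{j-1}\|_2$, and let $\rho=\xi_{\max}/\xi_{\min}$. For $N=0$ put $\xi_{\min}=\infty$, $\xi_{\max}=0$ and $\rho=1$. Conditions A–D are those of KJF, with evident misprints corrected. We write $l$ and $u$ for their $l_{\min}$ and $\check u_n$.

**Condition A (initial grid).**
(i) $1\vee N\le\check N\le c(1\vee N)$.
(ii) $d(\check\tau_m,\check\tau_{m+1})>l$ for $m=0,\dots,\check N$.
(iii) There are indices $0=m_0<m_1<\dots<m_{N+1}=\check N+1$ with $d(\check\tau_{m_j},\tau_j^0)\le u$, where $u=cn^{-1/k}$ for a constant $k\ge1$.

**Condition B (dimensions).**
(i) All $\beta_j$ are supported on one set $S$ with $|S|\le s$, where $s\ge1$ is an integer.
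(ii) $\eta/l^2\to0$.
(iii) $s\rho^2/(l^2n^{1/k})\to0$.

**Condition C (changes).** If $N\ge1$, then:
(i) $\xi_{\min}\ge c$ and $\rho\sqrt\eta\to0$.
(ii) $d(\tau^0_{j-1},\tau^0_j)\ge cl$ for $j=1,\dots,N$, and $N\rho u/l\to0$.

**Condition D (distributions).** The triples $(x_i,w_i,\varepsilon_i)$ are i.i.d., and their three components are independent. Both $x_i$ and $\varepsilon_i$ are centered and subgaussian, with variance parameters bounded by a constant. The eigenvalues of $\Sigma=\mathbb Ex_ix_i^T$ lie in a fixed interval $[\kappa,\phi]\subset(0,\infty)$.

KJF take, with $c$ suitably large and $k^*=k\vee2$,

$$\lambda_0=c\max\Big\{\sqrt{\tfrac{\log p}{n}},\ \xi_{\max}u\Big\},\qquad \mu=c'\rho\,\eta^{1/k^*}.\tag{2.1}$$

We allow any tuning that satisfies the following condition. In it, $r=\sqrt s\,\lambda_0/l$ is the error rate of Step 0.

**Condition E (tuning).**
(i) $\eta\le l/K$ and $u\le l/4$.
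(ii) $\lambda_0\ge K\max\{\sqrt{\log p/n},\ \xi_{\max}u,\ \xi_{\max}\log p/n\}$.
(iii) $Kr^2\le\mu\le\xi_{\min}^2\,l/K$.

Part (i) follows from Condition B for large $n$. Three requirements therefore go beyond the statement in KJF, and their proof relies on each.

1. The term $\xi_{\max}\log p/n$ appears in the score bound in the proof of their Theorem 3.1, where it is discarded. It matters only when $\xi_{\max}\gg\sqrt{n/\log p}$ and also $u\ll\log p/n$.
2. Their proof of Theorem 3.2 needs $\mu$ to dominate $r^2$ in order to exclude spurious change points.
3. The same proof needs $N\mu=o(l)$ in order to keep the estimates apart. By C(i), this implies the upper bound in E(iii).

We know of no other proof of the KJF theorem. Later guarantees for $\ell_0$ regularized segmentation in high dimensional regression concern different estimators. Rinaldo et al. (2021) and Li et al. (2023) refit the Lasso on candidate segments. Qian et al. (2025) reuse fits from a multiscale family of intervals.

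The tools used below are established ones.

- Comparison with the true segmentation, and with a locally corrected one, goes back to Yao and Au (1989), Bai and Perron (1998) and Lavielle and Moulines (2000). See also Boysen et al. (2009) and Fearnhead and Rigaill (2019).
- The passage from sparse vectors to all vectors in Lemma 3.1 follows Loh and Wainwright (2012) and Rudelson and Zhou (2012).
- Lemma 3.2 is the argument of Bickel et al. (2009), applied to contaminated cells as in KJF.
- Intervals with fewer than about $s\log p$ points are also treated separately by Li et al. (2023).

Our contribution is to arrange these tools so that neither a recursion nor a case analysis is required. In particular, we do not classify estimated segments by the number of true change points they contain, as is done for example in Wang et al. (2020).

## 3 Main Results

Throughout this section we assume Conditions A(ii), A(iii), B(i), D, E(i) and E(ii).

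We may write $w_i=\Phi^{-1}(U_i)$ with $U_i$ uniform, so that $w_i\le\tau$ exactly when $U_i\le\Phi(\tau)$. Replace $w_i$ by $U_i$ and each threshold by its image under $\Phi$. Then $w_i$ is uniform on $(0,1]$, and $d$ is ordinary distance. The competitors used in the proofs take their entries from existing thresholds, so this reduction is valid for discrete $w_i$ too. An *interval* means a set $I=(a,b]\subset(0,1]$, and $|I|$ is its length.

Let $T_j=(\tau_j^0,\tau^0_{j+1}]$ be the true segments. Set $j(m)=j$ for $m_j\le m<m_{j+1}$. Conditions A(ii), A(iii) and E(i) give three facts:

- $N+1\le\check N+1\le1/l$.
- $|T_j|\ge l-2u\ge l/2$ for every $j$.
- $J_m\setminus T_{j(m)}$ consists of at most two intervals of length at most $u$, each inside a neighbor of $T_{j(m)}$.

The first lemma contains all the probability in the proof. Put $z_i=(x_i^T,\varepsilon_i)^T$ and
$$G_I=\frac1n\sum_{w_i\in I}z_iz_i^T-|I|\,\mathbb Ez_1z_1^T .$$

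**Lemma 3.1.** *With probability at least $1-1/p$, the following hold for all intervals $I$, all $v,v'\in\mathbb R^{p+1}$ and all $m$:*

$$|v^TG_Iv'|\le C\big(\sqrt{|I|\eta}+\eta\big)\|v\|_*\|v'\|_*,\tag{3.1}$$

$$\Big\|\frac1n\sum_{w_i\in J_m}x_i\,(y_i-x_i^T\beta_{j(m)})\Big\|_\infty\le\frac{\lambda_0}4.\tag{3.2}$$

From here on we work on this event. The next lemma controls Step 0.

**Lemma 3.2.** *For every $m$, $\ \|\hat\alpha_m-\beta_{j(m)}\|_*\le C\sqrt s\,\lambda_0/|J_m|\le Cr$.*

To study Step 1, define the excess loss of a vector $\gamma$ on an interval $I$ by
$$L(I,\gamma)=\frac1n\sum_{w_i\in I}\big\{(y_i-x_i^T\gamma)^2-\varepsilon_i^2\big\}.$$
Call $I$ *long* if $|I|\ge C_0\eta$, where $C_0$ is fixed in the proof of the following lemma.

**Lemma 3.3.** *Let $I\subset T_j$ and $\gamma\in\mathbb R^p$. Put $\Delta=\|\gamma-\beta_j\|_2$ and $g=\|\gamma_{S^c}\|_1/\sqrt s$. If $I$ is long, then*
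$$\frac\kappa2|I|\Delta^2-C(|I|g^2+\eta)\ \le\ L(I,\gamma)\ \le\ C(|I|\Delta^2+|I|g^2+\eta).$$
*Otherwise $L(I,\gamma)\ge-C\eta$.*

The quantity $g$ does not depend on $j$, and Lemma 3.2 gives $g\le Cr$ for every $\gamma=\hat\alpha_m$. Lemma 3.3 therefore handles every initial estimate on every true segment, whether or not the two match. The negative terms in its lower bounds do not involve the jumps, which is why $\rho$ is absent from the main result.

**Theorem 3.1.** *Assume Conditions A(ii), A(iii), B(i), D and E, with $K$ sufficiently large in terms of the constants in Condition D. Then, with probability at least $1-1/p$:*

*(i) $\tilde N=N$;*

*(ii) if $N\ge1$,*
$$\max_{1\le j\le N}d(\tilde\tau_j,\tau^0_j)\le C\big(1+\xi_{\min}^{-2}\big)\frac{s\log p}{n}.$$

The KJF theorem, with the necessary restriction on its tuning, is part (i) of the next corollary.

**Corollary 3.1.** *Assume Conditions A–D, and let $n$ be large.*

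*(i) For any $\lambda_0,\mu$ satisfying E(ii) and E(iii), and in particular for (2.1) whenever it satisfies them, (1.2) holds with probability at least $1-1/p$. It holds even with $\rho^2$ deleted.*

*(ii) The choice (2.1) satisfies E(ii) and E(iii) if $\xi_{\max}=O(1)$ and $l/\eta^\theta\to\infty$, where $\theta=\min\{1/k^*,(1-1/k^*)/2\}$.*

*(iii) If $\eta=o(l^3)$, then some $\lambda_0,\mu$ satisfy E(ii) and E(iii), whatever the size of $\xi_{\max}$.*

## 4 Necessity of the tuning conditions

This section is not needed for the proof of Theorem 3.1. It shows that none of the three added requirements can be removed. We begin with the two sides of E(iii).

**Proposition 4.1.** *Let $x_i$ and $\varepsilon_i$ be standard Gaussian, and let $\Phi$ be continuous and strictly increasing. There is a constant $c_0>0$ with the following property. Suppose that $l\le c_0$ and $\eta\le c_0l$, and that E(i) and E(ii) hold. When $N=1$, let $\xi>0$ be the jump size.*

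*(a) Let $N\in\{0,1\}$ and $\mu\le c_0r^2$. For some model and grid satisfying A and B(i), with probability at least $1-2/p$, Algorithm 1 reports a change point that is not within $1/6$ of any true one.*

*(b) Let $N=1$ and $\mu\ge(\xi^2l+r^2)/c_0$. For some model and grid satisfying A and B(i), $\tilde N=0$ with probability at least $1-1/p$.*

**Example 4.1.** In each case below, Conditions A–D hold for the model of Proposition 4.1 and the tuning is (2.1). Nevertheless (1.2) fails with probability tending to one.

- Take $N=0$, $s=k=1$, $p=n$ and $l=\eta^{1/3}$. Then $\mu\asymp\eta^{1/2}$ and $r^2\asymp\eta^{1/3}$, so (a) applies.
- Take $N=s=1$, $k=2$, $p=n$, $l=c_0$ and $\xi=\sqrt n$. Then $\mu\to0$ and $r\asymp1$, so (a) applies.
- Take $N=s=\xi=1$, $k=10$, $\log p\asymp n^{4/5}$ and $l=n^{-1/25}$. Then $\mu\asymp n^{-1/50}$ and $r^2\asymp n^{-3/25}$, so (b) applies.

The last term in E(ii) is needed as well.

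**Proposition 4.2.** *There is a sequence of models and grids satisfying A–D, with $N=2$, for which the tuning (2.1) satisfies E(iii) and yet (1.2) fails with probability at least $p^{-o(1)}$.*

## 5 Discussion

Condition E(iii) describes what the penalty has to do. It must exceed the loss $r^2$ due to imperfect initial estimates, and it must stay below the loss $\xi_{\min}^2l$ due to a missed change. Within this range, the accuracy of Step 0 does not enter the localization bound.

Section 4 shows that these requirements cannot be dropped over the class of models considered by KJF. A particular model may tolerate a wider range. We have not addressed data driven choices of $\mu$, or the numerical minimization in Step 1.

## References

Bai, J. and Perron, P. (1998). Estimating and testing linear models with multiple structural changes. *Econometrica* 66, 47–78.

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37, 1705–1732.

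Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Boysen, L., Kempe, A., Liebscher, V., Munk, A. and Wittich, O. (2009). Consistencies and rates of convergence of jump-penalized least squares estimators. *Ann. Statist.* 37, 157–183.

Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.

Fearnhead, P. and Rigaill, G. (2019). Changepoint detection in the presence of outliers. *J. Amer. Statist. Assoc.* 114, 169–183.

Kaul, A., Jandhyala, V. K. and Fotopoulos, S. B. (2019a). Detection and estimation of parameters in high dimensional multiple change point regression models via $\ell_1/\ell_0$ regularization and discrete optimization. arXiv:1906.04396.

Kaul, A., Jandhyala, V. K. and Fotopoulos, S. B. (2019b). An efficient two step algorithm for high dimensional change point regression models without grid search. *J. Mach. Learn. Res.* 20(111), 1–40.

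Lavielle, M. and Moulines, E. (2000). Least-squares estimation of an unknown number of shifts in a time series. *J. Time Ser. Anal.* 21, 33–59.

Lee, S., Seo, M. H. and Shin, Y. (2016). The lasso for high dimensional regression with a possible change point. *J. R. Stat. Soc. B* 78, 193–210.

Leonardi, F. and Bühlmann, P. (2016). Computationally efficient change point detection for high-dimensional regression. arXiv:1601.03704.

Li, W., Wang, D. and Rinaldo, A. (2023). Divide and conquer dynamic programming: an almost linear time change point detection methodology in high dimensions. *ICML*. arXiv:2301.10942.

Loh, P.-L. and Wainwright, M. J. (2012). High-dimensional regression with noisy and missing data: provable guarantees with nonconvexity. *Ann. Statist.* 40, 1637–1664.

Qian, C., Wang, G. and Zou, C. (2025). Reliever: relieving the burden of costly model fits for changepoint detection. *J. Mach. Learn. Res.* 26. arXiv:2307.01150.

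Rinaldo, A., Wang, D., Wen, Q., Willett, R. and Yu, Y. (2021). Localizing changes in high-dimensional regression models. *AISTATS*. arXiv:2010.10410.

Rudelson, M. and Zhou, S. (2012). Reconstruction from anisotropic random measurements. *COLT*.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. R. Stat. Soc. B* 58, 267–288.

Vershynin, R. (2010). Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.

Wang, D., Yu, Y. and Rinaldo, A. (2020). Univariate mean change point detection: penalization, CUSUM and optimality. *Electron. J. Stat.* 14, 1917–1961.

Yao, Y.-C. and Au, S. T. (1989). Least-squares estimation of a step function. *Sankhyā A* 51, 370–381.

## Appendix A: Proofs of Section 3

**Proof of Lemma 3.1.** Fix an interval $I$ and unit vectors $v,v'$. The vector $z_i$ is subgaussian and independent of $w_i$. Hence $V_i=\mathbf 1[w_i\in I](v^Tz_i)(v'^Tz_i)$ satisfies $\mathbb E|V_i|^q\le|I|\,q!\,C^q$ for $q\ge2$. Bernstein's inequality (Lemma C.1) gives, for $t>0$,

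$$P\Big(|v^TG_Iv'|>C\big(\sqrt{|I|t/n}+t/n\big)\Big)\le2e^{-t}.\tag{A.1}$$

*Proof of (3.1).* For each set of $s$ coordinates, take a $1/4$-net of the unit vectors supported on it. By Lemma C.2, the union $\mathcal N$ of these nets has at most $(9(p+1))^s\le p^{4s}$ elements. Apply (A.1) with $t=13s\log p$ to all $v,v'\in\mathcal N$ and to the at most $n^2$ intervals with endpoints in $n^{-1}\mathbb Z$. Outside an event of probability $2p^{-3}$, all of these satisfy

$$|v^TG_Iv'|\le C\big(\sqrt{|I|\eta}+\eta\big).\tag{A.2}$$

We extend (A.2) in three steps.

First, take $v=v'$ and an interval of length $1/n\le\eta$ from this family. On it, $n^{-1}\sum(v^Tz_i)^2\le C\eta$. Rounding the endpoints of an arbitrary $I$ outward to $n^{-1}\mathbb Z$ adds parts of at most two such intervals. By Cauchy–Schwarz, this changes $v^TG_Iv'$ by at most $C\eta$. So (A.2) holds for every $I$.

Second, let $\Gamma$ be the maximum of $|v^TG_Iv'|$ over all $s$-sparse unit vectors. Approximating $v$ and $v'$ by net points gives $\Gamma\le C(\sqrt{|I|\eta}+\eta)+\Gamma/2$. So (A.2) holds for all $s$-sparse unit vectors.

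Third, split an arbitrary $v$ into blocks $v^1,v^2,\dots$ of $s$ coordinates, in decreasing order of magnitude. Since $\|v^{b+1}\|_2\le\|v^b\|_1/\sqrt s$, we have $\sum_b\|v^b\|_2\le\|v\|_*$. Splitting $v'$ likewise gives (3.1) by bilinearity.

*Proof of (3.2).* On $J_m$ the residual $y_i-x_i^T\beta_{j(m)}$ equals $\varepsilon_i$, except on at most two intervals $H$ with $|H|\le u$. On each of these it equals $\varepsilon_i+x_i^T\zeta$, for a fixed vector $\zeta$ with $\|\zeta\|_2\le\xi_{\max}$.

Apply (A.1) with $t=5\log p$ to each coordinate of the resulting sums. There are at most $1/l\le p$ cells, hence at most $3p^2$ cases. Recall that $\mathbb Ex_i\varepsilon_i=0$ and $\|\Sigma\zeta\|_\infty\le\phi\xi_{\max}$. Outside an event of probability $6p^{-3}$, we obtain

$$\Big\|\frac1n\sum_{w_i\in J_m}x_i\varepsilon_i\Big\|_\infty\le C\sqrt{\frac{\log p}n},\qquad \Big\|\frac1n\sum_{w_i\in H}x_ix_i^T\zeta\Big\|_\infty\le C\xi_{\max}\Big(u+\frac{\log p}n\Big).$$

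By E(ii) the total is at most $C\lambda_0/K\le\lambda_0/4$. Finally, $8p^{-3}\le1/p$. ∎

**Proof of Lemma 3.2.** Put $\delta=\hat\alpha_m-\beta_{j(m)}$. Comparing the Lasso objective at $\hat\alpha_m$ and at $\beta_{j(m)}$, and using (3.2), gives
$$0\le\frac1n\sum_{w_i\in J_m}(x_i^T\delta)^2\le\frac{\lambda_0}2\|\delta\|_1+\lambda_0\big(\|\delta_S\|_1-\|\delta_{S^c}\|_1\big)=\frac{\lambda_0}2\big(3\|\delta_S\|_1-\|\delta_{S^c}\|_1\big).$$
Hence $\|\delta\|_1\le4\sqrt s\|\delta\|_2$, and so $\|\delta\|_*\le5\|\delta\|_2$.

Since $\eta\le|J_m|/K$, (3.1) now bounds the average of squares below by $\frac\kappa2|J_m|\|\delta\|_2^2$. The right side is at most $\frac32\lambda_0\sqrt s\|\delta\|_2$. Therefore $\|\delta\|_2\le3\sqrt s\lambda_0/(\kappa|J_m|)$. ∎

**Proof of Lemma 3.3.** If $I$ is not long, then (3.1) with $v=v'=e_{p+1}$ gives
$$L(I,\gamma)\ge-\frac1n\sum_{w_i\in I}\varepsilon_i^2\ge-C\eta.$$

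Now let $I$ be long, and put $\delta=\gamma-\beta_j$. The summand in $L(I,\gamma)$ is $(x_i^T\delta)(x_i^T\delta-2\varepsilon_i)$. Apply (3.1) with $v=(\delta,0)$ and $v'=(\delta,-2)$:
$$\big|L(I,\gamma)-|I|\,\delta^T\Sigma\delta\big|\le C\sqrt{|I|\eta}\,\big(\|\delta\|_*^2+\|\delta\|_*\big)\le\frac\kappa{16}|I|\,\|\delta\|_*^2+C\eta .$$
In the last step, the quadratic term is absorbed by fixing $C_0\ge1$ large, and the linear term by the arithmetic–geometric mean inequality.

Finally, $\|\delta\|_*\le2\Delta+g$, so $\|\delta\|_*^2\le8\Delta^2+2g^2$. Both bounds now follow from $\kappa\Delta^2\le\delta^T\Sigma\delta\le\phi\Delta^2$. ∎

**Proof of Theorem 3.1.** Write $\xi=\xi_{\min}$. Let $F(\tau)$ be the objective of Step 1 minus $n^{-1}\sum_i\varepsilon_i^2$.

A *piece* of a candidate $\tau$ is a nonempty interval $I=(\tau_m,\tau_{m+1}]\cap T_j$. Its error is $\Delta_I=\|\hat\alpha_m-\beta_j\|_2$. Then $F(\tau)$ is $\mu\nu(\tau)$ plus the sum of $L(I,\hat\alpha_m)$ over the pieces. There are at most $\check N+N+1\le2/l$ pieces, and $\eta/l\le r^2$ by E(ii). Summing Lemma 3.3 with $g\le Cr$ gives

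$$F(\tau)\ge\frac\kappa2R(\tau)+\mu\nu(\tau)-Cr^2,\qquad\text{where}\quad R(\tau)=\sum_{\text{long pieces }I}|I|\Delta_I^2 .\tag{A.3}$$

By E(i), every interval of length at least $l/6$ is long.

*Part (i).* Consider the candidate $\tau^*_m=\tau^0_{j(m)}$, which has $\nu(\tau^*)=N$. Its pieces are the true segments, and on $T_j$ it uses an estimate $\hat\alpha_m$ with $j(m)=j$. Lemmas 3.2 and 3.3 give $F(\tau^*)\le\mu N+Cr^2$. Since $F(\hat\tau)\le F(\tau^*)$, (A.3) and E(iii) yield

$$\frac\kappa2R(\hat\tau)+\mu(\tilde N-N)\le Cr^2<\mu.\tag{A.4}$$

The open windows $W_j=\{t:|t-\tau_j^0|<l/6\}$, $j=1,\dots,N$, are disjoint. Let $M$ of them contain no estimated change point, so that $\tilde N\ge N-M$.

On such a window $\hat\tau$ uses a single vector $\gamma$, and each half of the window lies in a long piece. The window therefore contributes to $R(\hat\tau)$ at least
$$\frac l6\big(\|\gamma-\beta_{j-1}\|_2^2+\|\gamma-\beta_j\|_2^2\big)\ge\frac{l\xi^2}{12}\ge\frac{K\mu}{12}.$$
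For $K\ge48/\kappa$, (A.4) gives $2M+\tilde N-N<1$. Together with $\tilde N\ge N-M$, this forces $M=0$ and $\tilde N=N$.

*Part (ii).* By part (i), each $W_j$ contains exactly one estimated change point, namely $\tilde\tau_j$. Let $\gamma_j$ be the vector that $\hat\tau$ uses on $(\tilde\tau_j,\tilde\tau_{j+1}]$, where $\tilde\tau_0=0$ and $\tilde\tau_{N+1}=1$. This interval meets $T_j$ in a piece of length at least $l/6$. By (A.4) and E(iii),

$$\|\gamma_j-\beta_j\|_2^2\le\frac{6R(\hat\tau)}l\le\frac{Cr^2}l\le\frac{C\xi^2}{K^2},\qquad j=0,\dots,N.\tag{A.5}$$

Fix $j\ge1$, and let $I$ be the interval between $\tilde\tau_j$ and $\tau_j^0$. If $I$ is not long, then $|I|<C_0\eta$ and we are done. Otherwise, replace every entry of $\hat\tau$ equal to $\tilde\tau_j$ by $\tau^0_j$. The result is a candidate with the same penalty, and its fit differs only on $I$.

On $I$ the true vector is one of $\beta_{j-1},\beta_j$. The new fit uses the corresponding one of $\gamma_{j-1},\gamma_j$, while the old fit uses the other. By (A.5), the new error is at most $C\xi/K$ and the old error is at least $\xi/2$. Both vectors have $g\le Cr\le C\xi/K$. Since $\hat\tau$ is a minimizer, the old loss on $I$ is at most the new one, and Lemma 3.3 gives
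$$\frac\kappa8|I|\xi^2\le C\Big(\frac{|I|\xi^2}{K^2}+\eta\Big).$$
For large $K$ this implies $|I|\le C\eta/\xi^2$. ∎

**Proof of Corollary 3.1.** Condition B gives E(i) for large $n$. Part (i) then follows from Theorem 3.1, because $\xi_{\min}\ge c$ and $\rho\ge1$.

In part (ii) we have $\rho=O(1)$ and $\xi_{\max}\log p/n=o(\sqrt{\log p/n})$, so E(ii) holds. Also $\mu\asymp\eta^{1/k^*}=o(l)$, and $r^2=O(\eta/l^2+su^2/l^2)$. The first term is $o(\mu)$ by the choice of $\theta$. The second is $o(n^{-1/k})$ by B(iii), and $n^{-1/k}\le\eta^{1/k^*}$. So E(iii) holds.

For part (iii), take equality in E(ii). If $N=0$, any $\mu\ge Kr^2$ will do. If $N\ge1$, Conditions B and C give
$$\frac{r^2}{\xi_{\min}^2l}=O\Big(\frac\eta{l^3}+\frac{s\rho^2u}{l^2}\cdot\frac ul+\rho^2\eta\cdot\frac\eta{l^3}\Big)\to0,$$
so the range in E(iii) is nonempty. ∎

## Appendix B: Proofs of Section 4

**Proof of Proposition 4.1.** We work on the uniform scale and on the event of Lemma 3.1. Neither the lemmas nor (A.3) used E(iii).

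(a) Take $|S|=s$ with $1\in S$. Let $\beta_N$ equal $b=\lambda_0/(13l)$ in each coordinate of $S$, so that $\|\beta_N\|_2=r/13$. If $N=0$, use the one point grid $1-2l$. If $N=1$, put $\tau_1^0=1/3$ and $\beta_0=\beta_1+\xi e_1$, and use the grid $(1/3,\,1-2l)$.

Let $J=(1-2l,1]$ be the last cell. Apply (A.1) with $t=3\log p$ to each coordinate. Outside a further event of probability $1/p$,
$$\Big\|\frac1n\sum_{w_i\in J}x_ix_i^T\beta_N\Big\|_\infty\le2lb+Cb\big(\sqrt{l\eta}+\eta\big)\le3lb<\frac{\lambda_0}4 .$$
With (3.2), this gives $\|\frac2n\sum_{w_i\in J}x_iy_i\|_\infty<\lambda_0$, and therefore $\hat\alpha_{\check N}=0$.

The other cells have length at least $1/3$. By Lemma 3.2, their estimates have error at most $Clr$ in $\|\cdot\|_*$. So all the estimates have $g\le Clr$. Also $\eta\le l^2r^2$. Lemma 3.3 now gives
$$F(\check\tau)\le Clr^2+2\mu.$$
A candidate with $\tau_{\check N}\le1/2$ uses the zero vector on $(1/2,1]$, and hence has
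$$F(\tau)\ge\tfrac14(r/13)^2-Cl^2r^2.$$
For small $c_0$ the second bound exceeds the first. So $\hat\tau_{\check N}>1/2$, which proves (a).

(b) Take $\check N=1$, $\check\tau_1=\tau_1^0=2l$, $\beta_0=\xi e_1$ and $\beta_1=0$. The candidate without a change point uses $\hat\alpha_1$ everywhere. By Lemmas 3.2 and 3.3 it has $F\le C(l\xi^2+r^2)$. Every other candidate has $F\ge\mu-Cr^2$ by (A.3), which is larger when $c_0$ is small. ∎

**Proof of Proposition 4.2.** Take $k=1$, $u=1/n$, $s=2$, $l=1/5$, $p=\lceil e^{\sqrt n}\rceil$ and $\xi=n^{4/5}$. Let $\varepsilon_i=0$ and $(\beta_0,\beta_1,\beta_2)=(\xi e_1,0,\xi e_2)$.

Let $x_i$ be of three equally likely types. Type 1 is $\pm e_1$ and type 2 is $\pm e_2$, with random signs. Type 3 has independent random signs in coordinates $3,\dots,p$ and zeros in the first two.

Let $w_i$ take the values $2$ and $5$ with probability $1/n$ each, and the values $1,3,4,6$ with equal probabilities. Put $\tau^0=(2,4)$ and $\check\tau=(1,3,5)$. Conditions A–D hold. The tuning (2.1) has $\lambda_0=c\xi/n$, $r^2\asymp n^{-2/5}$ and $\mu\asymp n^{-1/4}$, so E(iii) holds.

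Let $h=\lceil n^{2/5}\rceil$ and $q=\lfloor n/12\rfloor$. Fix a table of counts, by value of $w_i$ and by type, as follows.

- At $w=2$ there are $h$ observations, all of type 1. At $w=5$ there are $h$, all of type 2.
- At $w=3$, types 1 and 2 occur $q$ and $q+h$ times. At $w=4$, they occur $q+h$ and $q$ times.
- The other eight counts with $w\in\{1,3,4,6\}$ are each $n/12+O(h)$.

By Lemma C.3, this table has probability at least $e^{-O(h\log n)}=p^{-o(1)}$.

On this event each Lasso problem separates over the three types. Solving it gives
$$\hat\alpha_0=(\xi-O(\lambda_0))e_1,\qquad\hat\alpha_1=ae_1,\qquad\hat\alpha_2=ae_2,\qquad\hat\alpha_3=(\xi-O(\lambda_0))e_2,$$
where $a=(h\xi-n\lambda_0/2)/(h+q)\asymp n^{1/5}$.

The candidate $(2,3,4)$ has objective $2qa^2/n+O(\lambda_0^2)+3\mu$. Any candidate that uses the same vector at $w=3$ and $w=4$ has objective at least $(2q+h)a^2/n$. The latter is larger, since $ha^2/n\asymp n^{-1/5}$ dominates $\mu+\lambda_0^2$. So $\hat\tau$ has an entry in $[3,4)$. This entry is at distance at least $1/5$ from both true change points, and (1.2) fails. ∎

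## Appendix C: Auxiliary results

**Lemma C.1** (Bernstein's inequality; Boucheron et al., 2013, Theorem 2.10). *Let $V_1,\dots,V_n$ be i.i.d., with $\mathbb E|V_i|^q\le\frac12q!\,ab^{q-2}$ for all integers $q\ge2$. Then for $t>0$,*
$$P\Big(\Big|\frac1n\sum_{i=1}^n(V_i-\mathbb EV_i)\Big|>\sqrt{\frac{2at}n}+\frac{bt}n\Big)\le2e^{-t}.$$

**Lemma C.2** (Vershynin, 2010, Lemma 5.2). *The unit sphere of $\mathbb R^s$ has a $1/4$-net with at most $9^s$ points.*

**Lemma C.3** (Cover and Thomas, 2006, Theorem 11.1.4; used only for Proposition 4.2). *In $n$ independent draws from a distribution $(\pi_1,\dots,\pi_B)$, any given counts $n_1,\dots,n_B$ with sum $n$ occur with probability at least*
$$(n+1)^{-B}\exp\Big\{-\sum_{b=1}^Bn_b\log\frac{n_b}{n\pi_b}\Big\}.$$
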